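\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\dt}{\frac{d}{dt}}
\newcommand{\ls}{\lesssim}
\newcommand{\sm}{\sqrt\mu}

\title{Optimal Rate in the Global Diffusive Limit of the Boltzmann Equation in an Exterior Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

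\begin{document}
\maketitle

\begin{abstract}
We study the Boltzmann equation outside a $C^2$ obstacle with diffuse reflection. Around any strong finite-energy Navier--Stokes--Fourier flow, of arbitrary size, we prove convergence in $L^2$ at the rate $O(\e)$, uniformly on $[0,\infty)$ when the flow is global. The same rate holds in a weighted $L^\infty$ norm after averaging in time, and without averaging if the initial time derivative is prepared. The rate is optimal, and the focusing of sound shows that the unaveraged bound fails without such preparation. No Knudsen layer expansion is used.
\end{abstract}

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^3$ be a bounded open set with $C^2$ boundary and connected exterior $D=\R^3\setminus\overline\Omega$. We consider
\[
\e\pt_tF+v\cdot\nabla_xF=\e^{-1}Q(F,F),\qquad x\in D,\ v\in\R^3,
\]
with diffuse reflection on $\pt D$ and with the state $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ at infinity. Here
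\[
Q(F,G)=Q^+-Q^-=\int_{\R^3}\int_{\mathbb S^2}|v-v_*|^\ell\,\mathfrak b(\cos\phi)\,[F(v')G(v_*')-F(v)G(v_*)]\,d\xi\,dv_*,
\]
where $v'=v-((v-v_*)\cdot\xi)\xi$, $v_*'=v+v_*-v'$, and $\phi$ is the angle between $v-v_*$ and $\xi$. The potential is hard with Grad's cutoff: $0\le\ell\le1$ and $0<\mathfrak b\le C|\cos\phi|$ a.e.

Write $F=\mu+\e\sm f$ and set
\[
\Gamma(f,g)=\frac{Q(\sm f,\sm g)+Q(\sm g,\sm f)}{2\sm},\qquad Lg=-2\Gamma(\sm,g),\qquad \T=\e^{-1}v\cdot\nabla_x+\e^{-2}L .
\]
With the boundary operator $P_\gamma$ of Section \ref{bc}, the problem becomes
\begin{equation}\label{BE}
\pt_tf+\T f=\e^{-1}\Gamma(f,f),\qquad f|_{\gamma_-}=P_\gamma f,\qquad f(0)=f_0 .
\end{equation}
The condition at infinity is understood as $f(t)\in L^2$. The expected limit is
\[
f_1=\Big(u\cdot v+\theta\,\frac{|v|^2-5}{2}\Big)\sm,
\]
where $U=(u,\theta)$ solves the Navier--Stokes--Fourier system
\begin{equation}\label{NSF}
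\pt_tu+u\cdot\nabla u+\nabla p=\eta\Delta u,\quad \nabla\cdot u=0,\quad \pt_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\quad U|_{\pt D}=0 .
\end{equation}
For $J=0$ or $1$ we use the following hypothesis.
\begin{itemize}
\item[$(H_J)$] $U$ is the strong solution of \eqref{NSF}, and $\pt_t^jU(0)\in H^2\cap H_0^1(D)$ for $0\le j\le J$. Its maximal time of existence is $T^*$, and we fix $T$ with either $0<T<T^*$ or $T=T^*=\infty$.
\end{itemize}
There is no condition on the size of $U$. Our object is the remainder $R=f-f_1$, with $R_0=f_0-f_1(0)$.

\subsection{Basic notation}
Fix $0<\beta<1/4$ and $w=e^{\beta|v|^2}$. Constants never depend on $\e$ unless this is indicated. They may depend on $\Omega$, $\beta$, the collision kernel and the flow on $[0,T)$. Throughout, $\e$ is small.

We write $\|\cdot\|_p$ for the $L^p$ norm in $x$ or in $(x,v)$, and $\langle\cdot,\cdot\rangle$, $(\cdot,\cdot)$ for the inner products in $v$ and in $(x,v)$. Let $L=\nu-K$, where $\nu\sim\langle v\rangle^\ell$ is the collision frequency. Put $|g|_\nu^2=\langle\nu g,g\rangle$ and $\|g\|_\nu^2=(\nu g,g)$. The projection on $\ker L$ is
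\[
\PP g=\Big(a+b\cdot v+c\,\frac{|v|^2-3}2\Big)\sm=\Big(q+b\cdot v+c\,\frac{|v|^2-5}2\Big)\sm,\qquad q=a+c,
\]
and $g^\perp=g-\PP g$. Define
\[
\|g\|_X=\inf_{g=g'+g''}\Big\{\big\||g'|_\nu\big\|_{L^6(D)}+\e^{-1}\|g''\|_\nu\Big\},\qquad
\sM(g)=\sup_x\e^{-3/2}\|\mathbf 1_{B_\e(x)}g\|_2 .
\]
By H\"older's inequality, for every ball of radius $\rho\ge\e$,
\begin{equation}\label{morrey}
\|\mathbf 1_{B_\rho}g\|_\nu\ls\rho\|g\|_X,\qquad
\sM(g)\ls\min\big\{\|wg\|_\infty,\ \e^{-1/2}\|g\|_X,\ \e^{-3/2}\|g\|_2\big\}.
\end{equation}

We use the following classical facts \cite{BGL,Glassey,Guo10}. The operator $K$ is bounded on $L^2_v$, and $\langle Lg,g\rangle\gtrsim|g^\perp|_\nu^2$. For each $\delta>0$ there is $N$ such that
\begin{equation}\label{K}
|wKg|\le\delta\sup_v|wg|+N\int_{|v_*|\le N}|g|\,dv_* .
\end{equation}
The gain part of $K$ satisfies $|wK^+g|\ls\langle v\rangle^{-1}\sup_v|wg|$. Next, $\PP\Gamma=0$ and
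\begin{equation}\label{Gam}
|\nu^{-1}\Gamma(f,g)|_\nu\ls|f|_\nu|g|_\nu,\qquad |w\Gamma(f,g)|\ls\nu\sup_v|wf|\sup_v|wg| .
\end{equation}
The second bound also holds for the gain and loss parts separately. If $g\in\ker L$, then $2\Gamma(g,g)=L(g^2/\sm)$.

Finally, let $\A=(v\otimes v-\frac13|v|^2I)\sm$, $\B=\frac12v(|v|^2-5)\sm$, $\hat\A=L^{-1}\A$ and $\hat\B=L^{-1}\B$. Then $\hat\A$ is even, $\hat\B$ is odd, and both are $O(e^{-\beta'|v|^2})$ for every $\beta'<1/4$. The coefficients in \eqref{NSF} are defined by
\[
\langle\hat\A_{ij},\A_{kl}\rangle=\eta\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad
\langle\hat\B_i,\B_j\rangle=\tfrac52\kappa\,\delta_{ij}.
\]
Without the hats, these formulas hold with $\eta=\kappa=1$. A function is of \emph{finite type} if it is a finite sum of coefficients depending on $x$ times fixed velocity profiles, each of which is a polynomial times $\sm$ or an entry of $\hat\A$ or $\hat\B$. Its Sobolev norms are those of its coefficients.

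\subsection{Boundary condition}\label{bc}
Let $n$ be the unit normal pointing into $\Omega$, and $\gamma_\pm=\{(x,v)\in\pt D\times\R^3:\pm n\cdot v>0\}$. Let $|\cdot|_\pm$ be the norm of $L^2(\gamma_\pm,|n\cdot v|\,dS\,dv)$. Diffuse reflection is given by
\[
P_\gamma g=z\sm,\qquad z=\sqrt{2\pi}\int_{n\cdot v>0}g\sm\,(n\cdot v)\,dv .
\]
A function $\psi$ on $\pt D\times\R^3$, or on $\gamma_-$, has \emph{zero flux} if $\int\psi\sm\,(n\cdot v)\,dv=0$ at each point of $\pt D$. Suppose that $g=P_\gamma g+r$ on $\gamma_-$ and that $\psi$ is of finite type with zero flux. Subtracting $z\sm$ from $g$, we find
\begin{equation}\label{bdry}
\Big|\int_{\pt D}\int g\psi\,(n\cdot v)\,dv\,dS\Big|\ls\big(|(1-P_\gamma)g|_++|r|_-\big)\|\psi\|_{L^2(\pt D)} .
\end{equation}
The dissipation is $\sD(g)=\e^{-1}\|g^\perp\|_\nu+\e^{-1/2}|(1-P_\gamma)g|_+$.

\subsection{Main result}
Solutions of \eqref{BE} are mild solutions, continuous in $L^2$, with $wf$ bounded.

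\begin{theorem}\label{thm1}
Assume $(H_0)$. There are $\e_0,\delta,C>0$ with the following property. If $\e\le\e_0$, $F_0\ge0$ and
\begin{equation}\label{small}
\e^{-1/2}\|R_0\|_2+\e\|wR_0\|_\infty\le\delta,
\end{equation}
then \eqref{BE} has a solution on $[0,T)$ with $F\ge0$. It is unique among solutions with $\e\|wf\|_\infty$ small, and
\begin{equation}\label{main1}
\sup_{0\le t<T}\|R(t)\|_2+\sup_{I}\Big\|w\int_IR(t)\,dt\Big\|_\infty\le C\big(\e+\|R_0\|_2\big),
\end{equation}
where $I$ ranges over the subintervals of $[0,T)$ of length at most $1$.
\end{theorem}

To remove the time average, put $\dot f_0=-\T f_0+\e^{-1}\Gamma(f_0,f_0)$ and $\dot R_0=\dot f_0-\pt_tf_1(0)$.

\begin{theorem}\label{thm2}
Assume $(H_1)$. There are $\e_0,\delta,C>0$ with the following property. Let $\e\le\e_0$, $F_0\ge0$, $f_0|_{\gamma_-}=P_\gamma f_0$, $\|wR_0\|_\infty\le1$ and
\[
\mathfrak e:=\|R_0\|_2+\|\dot R_0\|_2+\e^2\|w\dot R_0\|_\infty\le\delta .
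\]
Then \eqref{BE} has a solution on $[0,T)$ with $F\ge0$, unique in the same class, and
\begin{equation}\label{main2}
\sup_{0\le t<T}\big(\|R(t)\|_2+\|\pt_tR(t)\|_2+\|wR(t)\|_\infty\big)\le C(\e+\mathfrak e).
\end{equation}
For every flow satisfying $(H_1)$ and every $\e\le\e_0$ there are such data with $\mathfrak e\le C\e$.
\end{theorem}

\begin{theorem}\label{thm3}
\emph{(i)} If $U\not\equiv0$, then for any family of solutions given by Theorem \ref{thm1}, each of the two terms on the left of \eqref{main1} is bounded below by a positive multiple of $\e$ as $\e\to0$.

\emph{(ii)} Let $U\equiv0$. For every $A>0$ there is $\Phi_0$, with $\|\Phi_0\|_2+\|w\Phi_0\|_\infty\le1$, such that the data $f_0=\e\Phi_0$ have $F_0\ge0$ and
\[
\liminf_{\e\to0}\ \e^{-1}\sup_t\|wR(t)\|_\infty\ge A .
\]
\end{theorem}

\begin{remark}
Jung \cite{Jung} treats small flows. He assumes that $\e^{-1/2}(f-f_1-\e f_2)$ and its time derivative are initially small in $L^2$, together with $L^\infty$ conditions on both; here $f_2$ is a second-order Hilbert term. He obtains $R=O(\e^{1/2})$ in $L^2$ and $R=O(1)$ in $L^\infty$. Theorem \ref{thm1} removes the smallness of the flow and the conditions on the time derivative. It gives the optimal rate $\e$ for the local Maxwellian data with density $1-\e\theta(0)$, velocity $\e u(0)$ and temperature $1+\e\theta(0)$. For smooth flows, the data of \cite{Jung} have $\mathfrak e=O(\e^{1/2})$. Theorem \ref{thm2} then gives uniform convergence, which was left open there.
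\end{remark}

\begin{remark}
By Theorem \ref{thm3}(ii), there is no estimate $\sup_t\|wR\|_\infty\ls\e+\|R_0\|_2+\|wR_0\|_\infty$. Some averaging or preparation is therefore necessary. We do not decide whether the unaveraged rate holds for the particular local Maxwellian data above. We also do not treat data that carry sound waves of order one.
\end{remark}

\subsection{Mathematical difficulty}
The Hilbert expansion violates the boundary condition by $O(\e)$. In the energy estimate this costs $O(\e^{1/2})$, and the passage from $L^6$ to $L^\infty$ loses another $\e^{1/2}$. Knudsen layers are the usual remedy, but they are singular at grazing velocities, especially in a nonconvex domain such as $D$.

We correct the boundary error instead by the exact solution $k$ of the steady problem $(\lambda+\T)k=0$. Duality gives $\|k\|_2\ls\lambda^{-1/4}\e$. There is no Poincar\'e inequality in $D$, so the new error $\lambda k$ must be integrable in time. The choice $\lambda=(1+t)^{-1}$ achieves this for every finite-energy flow.

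The nonlinear term is controlled by the norm $X$, which we bound by the dissipation without differentiating in time. The $L^\infty$ rate comes from a steady estimate, uniform in $\e$, proved by comparison with the Stokes and Laplace equations at every scale between $\e$ and $1$.

\subsection{Historical background}
The incompressible limit was formulated in \cite{BGL}. It was justified for smooth solutions in \cite{DEL,BU,Guo06,GT} and for renormalized solutions in \cite{GSR}. With walls, strong solutions are built in Guo's $L^2$--$L^\infty$ framework \cite{Guo10,EGKM13,EGKM18,GJZ}. Wu and Ouyang \cite{WO} obtained uniform convergence in convex domains by a boundary layer expansion.

The exterior problem goes back to Ukai and Asano \cite{UA}. Its steady diffusive limit was proved by Esposito, Guo and Marra \cite{EGM} and, for a gas at rest at infinity, by Dong, Ni and Zhang \cite{DNZ}. The closest results to ours are \cite{Jung} and the work of Guo and Jung \cite{GJ}, who allow large flows on a finite time interval. In both, the remainder is $O(\e^{1/2})$ in $L^2$ and is not shown to tend to zero in $L^\infty$.

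Several of our tools adapt known ideas. The gain of $\e^{1/2}$ from Stokes test functions is due to Ouyang and Wu \cite{OW}, for in-flow data in bounded domains; it parallels the duality method in homogenization \cite{Sus}. The steady corrector is analogous to the elliptic projection of \cite{Wheeler}. Section \ref{split} combines the test functions of \cite{EGKM13,BCMT} with a resolvent at the kinetic scale, as in \cite{DMS}, and refines the splitting of \cite{Jung}. The reduction to one reflection in Section \ref{linf} is in the spirit of \cite{GJZ}. The iteration over scales follows the scheme of \cite{AL,Shen}.

Section \ref{fluid} concerns the fluid equations. Sections \ref{energy}--\ref{split} contain the linear evolution estimates, and Section \ref{steady} the steady ones. The nonlinear term is treated in Section \ref{nonlin}, and the theorems are proved in Section \ref{results}.

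\section{Estimates of the fluid equations}\label{fluid}
We construct the second-order term and prove its integrability in time. We need some standard facts on exterior domains \cite{Galdi,Hey}. For functions vanishing at infinity,
\begin{equation}\label{sob}
\|\zeta\|_6+\|\zeta\|_{L^2(\pt D)}\ls\|\nabla\zeta\|_2,\qquad
\|\zeta\|_{L^2(\pt D)}^2\ls\|\zeta\|_2\|\zeta\|_{H^1},\qquad
\|\zeta\|_\infty\ls\|\nabla\zeta\|_{H^1}.
\end{equation}
For solenoidal $V\in H^2\cap H_0^1$,
\begin{equation}\label{stokes}
\|\nabla^2V\|_2+\|\nabla\varphi\|_2\ls\|\eta\Delta V+\nabla\varphi\|_2+\|\nabla V\|_2 .
\end{equation}
The analogous bound holds for the Dirichlet and Neumann Laplacians and for the Dirichlet Lam\'e system. These estimates also hold in $L^6$, with local lower-order terms on the right.

For $s\in L^2(D)$ there is a unique gradient field $\mathcal Gs\in L^2+L^6$ with $\nabla\cdot\mathcal Gs=s$ and $n\cdot\mathcal Gs=0$. One solves the problem in $\R^3$ and corrects the normal component by a harmonic function. This field satisfies
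\begin{equation}\label{neu}
\|\nabla\mathcal Gs\|_2\ls\|s\|_2,\qquad
\|\mathcal Gs\|_2\le\sup\Big\{\int s\zeta:\ \zeta\in H^1(D),\ \|\nabla\zeta\|_2\le1\Big\}.
\end{equation}

\subsection{The second-order term}
Normalize the pressure by $p\in L^6$, put $u_2=\mathcal G\pt_t\theta$, and define
\[
f_2=-\hat\A:\nabla u-\hat\B\cdot\nabla\theta+\tfrac12(f_1^2/\sm)^\perp+\big(p+\tfrac13|u|^2+u_2\cdot v\big)\sm .
\]

\begin{lemma}\label{f2}
The function $f_2$ has zero flux, and
\[
Lf_2=\Gamma(f_1,f_1)-v\cdot\nabla f_1,\qquad \pt_tf_1+\PP(v\cdot\nabla f_2)=0 .
\]
Consequently \eqref{BE} is equivalent to
\begin{equation}\label{Req}
\pt_tR+\T R=\PP(v\cdot\nabla f_2)+\e^{-1}Lf_2+\e^{-1}\Gamma(2f_1+R,R),\qquad R|_{\gamma_-}=P_\gamma R .
\end{equation}
\end{lemma}

\begin{proof}
The flux is $u_2\cdot n=0$. The first identity follows from $v\cdot\nabla f_1=\A:\nabla u+\B\cdot\nabla\theta$. Next,
\[
\langle\A,f_2\rangle=-\eta(\nabla u+\nabla u^{\mathsf T})+u\otimes u-\tfrac13|u|^2I,\qquad
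\langle\B,f_2\rangle=\tfrac52(u\theta-\kappa\nabla\theta).
\]
Hence the moments of $\pt_tf_1+v\cdot\nabla f_2$ against $\sm$, $v\sm$ and $\frac15(|v|^2-5)\sm$ are
\[
\nabla\cdot u_2-\pt_t\theta,\qquad \pt_tu+u\cdot\nabla u+\nabla p-\eta\Delta u,\qquad \pt_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta .
\]
All three vanish.
\end{proof}

\subsection{Time decay}
Write $U^{(i)}=\pt_t^iU$. With sums over $0\le j\le J$, set
\begin{gather*}
\omega=\sum\big(\|\nabla U^{(j)}\|_{H^1}+\|U^{(j+1)}\|_2\big),\qquad
\omega_1=\sum\|\nabla U^{(j+1)}\|_2,\\
\omega_2=\sum\big(\|\nabla U^{(j+1)}\|_{H^1}+\|U^{(j+2)}\|_2\big).
\end{gather*}

\begin{proposition}\label{decay}
Assume $(H_J)$. Then $\omega\in L^2(0,T)$ and $\omega\ls(1+t)^{-1/2}$. For $j\le J$,
\begin{gather}
\|w\pt_t^jf_1\|_\infty+\|\pt_t^jf_2\|_{H^1}\ls\omega,\label{d1}\\
\int_0^T(1+t)^{1/4}\big(\|\pt_t^{j+1}f_2\|_2+\|\pt_t^{j+1}f_2\|_{L^2(\pt D)}\big)\,dt<\infty .\label{d2}
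\end{gather}
Moreover, $\|f_2\|_{W^{1,6}}$ belongs to $L^2(0,T)$, and it is bounded if $J=1$.
\end{proposition}

\begin{proof}
\textbf{Step 1) The flow.} The energy identity gives $U\in L^\infty_tL^2$ and $\nabla U\in L^2_tL^2$. Recall from \cite{Hey} that
\[
\dt\|\nabla u\|_2^2+c_0\|\nabla^2u\|_2^2\ls\|\nabla u\|_2^2+\|\nabla u\|_2^6 .
\]
If $T=\infty$, start from a time at which $\|\nabla u\|_2$ and the tail of $\int\|\nabla u\|_2^2\,dt$ are small. We find that $\|\nabla u\|_2$ stays bounded. In all cases, then, $\|\nabla u\|_{H^1}\in L^2(0,T)$, and so $u\in L^2_tL^\infty$. Testing the heat equation with $\Delta\theta$ gives the same bounds for $\theta$. Thus $m=\|\nabla U\|_{H^1}^2$ is integrable.

Differentiate \eqref{NSF} $i$ times in $t$ and test with $U^{(i)}$ or $U^{(i+1)}$. This gives
\begin{align*}
\dt\|U^{(i)}\|_2^2+c_0\|\nabla U^{(i)}\|_2^2&\ls m\|U^{(i)}\|_2^2+\mathbf 1_{i=2}\|U^{(1)}\|_4^4,\tag{$a_i$}\\
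\dt\big(\eta\|\nabla u^{(i)}\|_2^2+\kappa\|\nabla\theta^{(i)}\|_2^2\big)+\|U^{(i+1)}\|_2^2&\ls m\|\nabla U^{(i)}\|_2^2+\mathbf 1_{i=2}\|U^{(1)}\|_6^2\|\nabla U^{(1)}\|_3^2 .\tag{$b_i$}
\end{align*}
If $J=0$, apply Gronwall's lemma successively to $(b_0)$, $(a_1)$, $(b_1)$ with the weights $1+t$, $(1+t)^2$, $t(1+t)$. If $J=1$, use instead the weight $(1+t)^2$ in $(b_1)$, and continue with $(a_2)$, $(b_2)$ and the weights $(1+t)^2$, $t(1+t)$. At each stage the derivative of the weight is controlled by the preceding stage, and \eqref{stokes} bounds the second derivatives and the pressure gradient. We obtain
\begin{equation}\label{om}
\sup_t(1+t)\omega^2+\int_0^T\big[\omega^2+(1+t)^2\omega_1^2+t(1+t)\omega_2^2\big]\,dt<\infty .
\end{equation}

\textbf{Step 2) The coefficients of $f_2$.} For $s\in C_c^\infty(D)$ we have $\int ps=-\int\nabla p\cdot\mathcal Gs$ and $\int\pt_tu\cdot\mathcal Gs=0$. Insert \eqref{NSF}, integrate by parts, and use \eqref{sob} and \eqref{neu}. For $u_2$, insert the heat equation in \eqref{neu}. The result is
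\[
\|p\|_2+\|u_2\|_2\ls\|\nabla U\|_2+\|\nabla U\|_{L^2(\pt D)}+\|U\otimes U\|_2 .
\]
The same argument applies to the time derivatives. Together with \eqref{stokes} and \eqref{neu}, this gives \eqref{d1} and
\[
\|\pt_t^{j+1}f_2\|_2\ls(\omega_1\omega_2)^{1/2},\qquad \|\pt_t^{j+1}f_2\|_{H^1}\ls\omega_2 .
\]
By \eqref{sob}, the integrand of \eqref{d2} is therefore at most
\[
C\big[(1+t)\omega_1\big]^{1/4}\big[t^{1/2}(1+t)^{1/2}\omega_2\big]^{3/4}\big[t(1+t)\big]^{-3/8}.
\]
This is integrable by \eqref{om} and H\"older's inequality. Finally, the $L^6$ elliptic estimates give $\|f_2\|_{W^{1,6}}\ls\omega+\|\pt_tU\|_6\ls\omega+\|\nabla\pt_tU\|_2$.
\end{proof}

\section{Energy estimate}\label{energy}
The linear problem used below is
\begin{equation}\label{lin}
\pt_tg+\T g=h+\e^{-1}S,\qquad g|_{\gamma_-}=P_\gamma g+r,
\end{equation}
where $\PP S=0$ and $r$ has zero flux.

\begin{proposition}\label{en}
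Let $g(0)\in L^2$, $h\in L^1_tL^2$, $\nu^{-1/2}S\in L^2_tL^2$ and $|r|_-\in L^2_t$. Then \eqref{lin} has a unique solution $g\in C_tL^2$ with square-integrable traces, and
\begin{equation}\label{enid}
\frac12\dt\|g\|_2^2+\frac{(Lg,g)}{\e^2}+\frac{|(1-P_\gamma)g|_+^2}{2\e}=\frac{|r|_-^2}{2\e}+(h,g)+\frac{(S,g^\perp)}{\e}.
\end{equation}
If $wg(0)$, $wr$ and $\nu^{-1}w(h+\e^{-1}S)$ are also bounded, then $wg$ is bounded on finite time intervals. The same statements hold for the steady problem with $\pt_t$ replaced by a constant $\lambda>0$, where $\e^2\lambda$ is small.
\end{proposition}

\begin{proof}
This is the standard theory at fixed $\e$ \cite{Guo10,EGKM13,EGM,Jung}; we recall the construction. For bounded data, the Duhamel formula \eqref{duh} below defines a contraction for the pair $(g,z)$ on a short time interval, by \eqref{return}. Green's formula gives \eqref{enid}, since $r$ is orthogonal to $P_\gamma g$ on $\gamma_-$. General data are reached by density, using \eqref{enid} and the trace lemma on the non-grazing set \cite[Lemma 2.2]{EGM}.

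The steady solution is the limit as $t\to\infty$ of the evolution with damping $\lambda$. The convergence is exponential in $L^2$, and Proposition \ref{Linf} keeps the weighted bound uniform in $t$.
\end{proof}

\section{$L^\infty$ estimate}\label{linf}
Here we bound the weighted supremum by local norms at the scale of the mean free path. Put $\sigma=\frac12\inf\nu$ and $\mathsf e(t)=e^{\sigma t/\e^2}$.

\begin{proposition}\label{Linf}
Let $wg$ be bounded, $\pt_tg+\T g=H$ and $g|_{\gamma_-}=P_\gamma g+r$. Then
\begin{multline}\label{inf}
\sup_{[0,t]}\mathsf e\,\|wg\|_\infty\ls\|wg(0)\|_\infty+\sup_{[0,t]}\mathsf e\,\big(\e^2\|\nu^{-1}wH\|_\infty+|wr|_\infty\big)\\
+\Big(\e^{-2}\int_0^t\mathsf e^2\sM(g)^2\,ds\Big)^{1/2}.
\end{multline}
In particular, a steady solution satisfies $\|wg\|_\infty\ls\e^2\|\nu^{-1}wH\|_\infty+|wr|_\infty+\sM(g)$.
\end{proposition}

\begin{proof}
Replace $g$ by $\mathsf eg$, and measure time in units of $\e^2$ and length in units of $\e$. The collision frequency becomes $\tilde\nu=\nu-\sigma\ge\nu/2$. Let $M$ and $Z$ be the suprema of $|wg|$ and $|z|$ up to the final time. Let $I$ be the sum of the first two terms on the right of \eqref{inf}, and $\sM_2$ the last term. If $t_b$ is the backward exit time, then
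\begin{equation}\label{duh}
\begin{gathered}
g(s,y,v)=g^d+\mathbf 1_{t_b<s}\,e^{-\tilde\nu t_b}\sm\,z(s-t_b,y-t_bv)+g^K,\\
g^K=\int_0^{\min(s,t_b)}e^{-\tilde\nu\tau}Kg(s-\tau,y-\tau v,v)\,d\tau .
\end{gathered}
\end{equation}
Here $g^d$ collects the data, so $|wg^d|\ls I$.

\textbf{Step 1)} For all $N$ and $\delta>0$,
\begin{equation}\label{avg}
\int_{|v|\le N}|g^K|\,dv\le\delta M+C_{N,\delta}\sM_2 .
\end{equation}
Indeed, the times $\tau\notin[\tau_0,1/\tau_0]$ contribute at most $\delta M/2$ if $\tau_0$ is small. For the other times, apply \eqref{K} with a small enough parameter and change variables from $v$ to $y-\tau v$. The Jacobian is at least $\tau_0^3$, and the new variable lies in a ball of radius $N/\tau_0$. Cover this ball by unit balls and apply the Cauchy--Schwarz inequality.

\textbf{Step 2)} Since $\pt D$ is compact and $C^2$, we have $|n(x)\cdot(x-x')|\ls|x-x'|^2$ for $x,x'\in\pt D$. In the present units, a backward ray which starts on the wall and returns to it satisfies $n\cdot v\ls\e t_b|v|^2$. Hence
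\begin{equation}\label{return}
\int_{n\cdot v>0}e^{-\sigma t_b}\mu\,(n\cdot v)\,dv\le\int_{n\cdot v>0}\frac{\mu\,(n\cdot v)}{\sigma t_b}\,dv\ls\e .
\end{equation}
Take the outgoing flux of \eqref{duh}, discard large velocities, and use \eqref{avg}. After absorbing $C\e Z$, we get $Z\le CI+\delta M+C_\delta\sM_2$ for every $\delta>0$.

\textbf{Step 3)} By \eqref{duh} and \eqref{K}, there is a fixed $N$ with
\[
M\le C(I+Z)+\tfrac14M+CN\sup_{s,y}\int_{|v|\le N}|g|\,dv .
\]
Insert \eqref{duh} in the last integral, and use Steps 1 and 2 with $\delta$ small depending on $N$. This proves \eqref{inf}. For a steady solution, divide by $\mathsf e(t)$ and let $t\to\infty$.
\end{proof}

\section{$L^2$--$L^6$ splitting}\label{split}
The next estimate recovers the whole macroscopic part, density included, from the dissipation.

\begin{proposition}\label{macro}
There is a quadratic form $\mathscr E$, with $\frac12\|g\|_2^2\le\mathscr E(g)\le2\|g\|_2^2$, such that solutions of \eqref{lin} satisfy
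\[
\dt\mathscr E(g)+c_0\big(\sD(g)^2+\|g\|_X^2\big)\ls\|h\|_2\|g\|_2+\|\nu^{-1/2}S\|_2^2+\e^{-1}|r|_-^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1) Potentials.} Let $\mathcal L=\Delta+\frac13\nabla\operatorname{div}$ and
\[
\varphi_a=(1-\e^2\Delta)^{-1}a,\qquad \varphi_b=(1-\e^2\mathcal L)^{-1}b,\qquad \varphi_c=(1-\e^2\Delta)^{-1}c,
\]
with the Neumann condition for $\varphi_a$ and the Dirichlet condition for $\varphi_b,\varphi_c$. Put
\[
[a]^2=-\int a\Delta\varphi_a=\|\nabla\varphi_a\|_2^2+\e^{-2}\|a-\varphi_a\|_2^2 .
\]
Define $[c]$ in the same way, and $[b]$ with $\mathcal L$ in place of $\Delta$. By \eqref{sob},
\begin{equation}\label{Xb}
\|g\|_X\ls[a]+[b]+[c]+\sD(g).
\end{equation}
Let $\|\zeta\|_\e=\|\zeta\|_2+\e\|\nabla\zeta\|_2$. Elliptic regularity gives $\|\nabla\varphi_a\|_\e\ls[a]$, and likewise for $b$ and $c$. Write $b=\varphi_b+(b-\varphi_b)$ and integrate by parts in the first term; treat $c$ and $a$ in the same way. For $\zeta\in H^1$ this gives
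\begin{equation}\label{dual}
\Big|\int b\cdot\nabla\zeta\Big|\ls[b]\|\zeta\|_\e,\qquad
\Big|\int c\,\nabla\cdot\zeta\Big|\ls[c]\|\zeta\|_\e,\qquad
\Big|\int a\,\nabla\cdot\zeta\Big|\ls[a]\|\zeta\|_\e,
\end{equation}
where the last inequality requires $\zeta\in H^1_0$.

\textbf{Step 2) Time derivatives.} Put $\mathscr R=\sD(g)+\|\nu^{-1/2}S\|_2+\e^{-1/2}|r|_-$. Test \eqref{lin} with a function $\psi$ of finite type and zero flux. By \eqref{bdry} and $\e^{1/2}\|\psi\|_{L^2(\pt D)}\ls\|\psi\|_\e$,
\begin{equation}\label{weak}
\big|\e(\pt_tg-h,\psi)-(\PP g,v\cdot\nabla\psi)\big|\ls\mathscr R\|\psi\|_\e .
\end{equation}
Let $\dot\varphi_a,\dot\varphi_b,\dot\varphi_c$ be the potentials of $\pt_tg-h$. Take $\psi=\zeta\sm$ with $\zeta\in H^1$, and then $\psi=\zeta\cdot v\sm$ and $\psi=\frac13\zeta(|v|^2-3)\sm$ with $\zeta\in H^1_0$. From \eqref{dual} and \eqref{weak},
\begin{equation}\label{dot}
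\e\|\dot\varphi_a\|_\e+\e\|\dot\varphi_c\|_\e\ls[b]+\mathscr R,\qquad
\e\|\dot\varphi_b\|_\e\ls[a]+[c]+\mathscr R .
\end{equation}

\textbf{Step 3) Coercivity.} The functions
\[
\psi_a=v\cdot\nabla\varphi_a\sm,\qquad \psi_b=\A:\nabla\varphi_b,\qquad \psi_c=\tfrac25\B\cdot\nabla\varphi_c
\]
have zero flux. The corresponding values of $(\PP g,v\cdot\nabla\psi)$ are $-[a]^2+\int c\Delta\varphi_a$, $-[b]^2$ and $-[c]^2$.

Let $I_a=\e(g,\psi_a)$, and define $I_b,I_c$ similarly. These are quadratic forms in $g$, bounded on $L^2$ uniformly in $\e$. Up to $O(\|h\|_2\|g\|_2)$, the derivative of each is $\e(\pt_tg-h,\psi)+\e(g,\dot\psi)$, where $\dot\psi$ is formed from $\dot\varphi$. For $I_b$ and $I_c$, the second term is $O(\e\|g^\perp\|_2\|\nabla\dot\varphi\|_2)$. For $I_a$, it equals $\e\int b\cdot\nabla\dot\varphi_a$. Hence \eqref{dual}--\eqref{dot} and Young's inequality give
\begin{align*}
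\dt(I_b+I_c)+[b]^2+[c]^2&\ls\mathscr R\big([a]+[b]+[c]+\mathscr R\big)+\|h\|_2\|g\|_2,\\
\dt I_a+\tfrac12[a]^2&\ls[b]^2+[c]^2+\mathscr R^2+\|h\|_2\|g\|_2 .
\end{align*}
Take $\mathscr E=\|g\|_2^2+\delta'(I_b+I_c+\delta I_a)$, with $\delta$ and then $\delta'$ small. The claim follows from \eqref{enid} and \eqref{Xb}.
\end{proof}

\section{Steady estimates}\label{steady}
This section contains the two gains of $\e^{1/2}$, first in $L^2$ and then in $L^\infty$.

\subsection{The boundary corrector}

\begin{proposition}\label{duality}
Let $0<\lambda\le1$, $(\lambda+\T)k=0$ and $k|_{\gamma_-}=P_\gamma k+r$, where $r$ has zero flux. Then $\|k\|_2\ls\lambda^{-1/4}|r|_-$.
\end{proposition}

\begin{proof}
The energy identity gives
\begin{equation}\label{ken}
\|k^\perp\|_\nu\ls\e^{1/2}|r|_-,\qquad |(1-P_\gamma)k|_+\le|r|_- .
\end{equation}
Let $L^2_\sigma$ be the space of solenoidal fields tangent to $\pt D$, and $\mathbb P$ the projection on it. The range of $\PP$ is the orthogonal sum of
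\[
\mathcal H_i=\big\{(V\cdot v+\Theta\tfrac{|v|^2-5}2)\sm:\ V\in L^2_\sigma\big\},\qquad
\mathcal H_a=\big\{(W\cdot v+\Pi\tfrac{|v|^2}3)\sm:\ W\perp L^2_\sigma\big\}.
\]
We construct an approximate solution of the adjoint equation with source $\PP k$. Put $m=\lambda^{-1/4}\|k\|_2$.

\textbf{Step 1) The incompressible part.} Let $(h_V,h_\Theta)$ be the coefficients of the $\mathcal H_i$ component of $\PP k$. Solve
\[
\lambda V-\eta\mathbb P\Delta V=h_V,\qquad \lambda\Theta-\kappa\Delta\Theta=h_\Theta
\]
with Dirichlet conditions. We claim that $\|\nabla^2(V,\Theta)\|_2\ls m$.

Extend $h_V$ by zero, and solve $\lambda V^0-\eta\Delta V^0=h_V$ in $\R^3$. Then $\|\nabla^2V^0\|_2\ls\|k\|_2$ and $\|V^0\|_\infty\ls m$. So $V^0$ is $O(m)$ in $H^2$ of any fixed ball. A cutoff and a Bogovskii correction give a solenoidal field $Y$, with fixed compact support, such that $Y=V^0$ near $\overline\Omega$ and $\|Y\|_{H^2}\ls m$.

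The field $V'=V-V^0+Y$ solves the Stokes resolvent problem with the force $(\lambda-\eta\Delta)Y$, which has compact support. Testing with $V'$ and using \eqref{sob}, we get $\|\nabla V'\|_2\ls m$. Testing with $\mathbb P\Delta V'$, we get $\|\mathbb P\Delta V'\|_2\ls m$. Now \eqref{stokes} proves the claim for $V$. The same argument applies to $\Theta$.

Let $\psi_1=(V\cdot v+\Theta\frac{|v|^2-5}2)\sm$ and $\psi_2=\hat\A:\nabla V+\hat\B\cdot\nabla\Theta$. Since $L\psi_2=v\cdot\nabla\psi_1$, the formal adjoint $\T^*=-\e^{-1}v\cdot\nabla+\e^{-2}L$ satisfies
\begin{equation}\label{adj}
\T^*(\psi_1+\e\psi_2)=-v\cdot\nabla\psi_2 .
\end{equation}
By the equations for $V$ and $\Theta$, the function $y=\PP k-\lambda\psi_1+\PP(v\cdot\nabla\psi_2)$ lies in $\mathcal H_a$. Also $\|y\|_2\ls m$.

\textbf{Step 2) The acoustic part.} On $\mathcal H_a$, the operator $\PP v\cdot\nabla$ acts as $(W,\Pi)\mapsto(\frac53\nabla\Pi,\nabla\cdot W)$. With the condition $W\cdot n=0$ it is skew-adjoint. Hence we can solve
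\[
\lambda\psi_3-\e^{-1}\PP(v\cdot\nabla\psi_3)=y,\qquad \|\PP(v\cdot\nabla\psi_3)\|_2\le\e\|y\|_2 .
\]
By \eqref{neu}, $\|\nabla\psi_3\|_2\ls\e m$.

\textbf{Step 3) Duality.} The function $\psi=\psi_1+\e\psi_2+\psi_3$ has zero flux. Since $\psi_1=0$ on the wall, \eqref{sob} gives $\|\psi\|_{L^2(\pt D)}\ls\e m$. Moreover,
\[
(\lambda+\T^*)\psi=\PP k+y',\qquad y'=\e\lambda\psi_2-(v\cdot\nabla\psi_2)^\perp-\e^{-1}(v\cdot\nabla\psi_3)^\perp .
\]
Here $\PP y'=0$ and $\|y'\|_2\ls m$. Green's formula, \eqref{bdry} and \eqref{ken} yield
\[
\|\PP k\|_2^2=-(k^\perp,y')-\e^{-1}\int_{\pt D}\int k\psi\,(n\cdot v)\,dv\,dS\ls m|r|_- .
\]
Together with \eqref{ken}, this proves the proposition.
\end{proof}

From now on, $\lambda=(1+t)^{-1}$, and $k(t)$ is the solution of Proposition \ref{duality} with $r=\e(P_\gamma f_2-f_2)$. This $r$ has zero flux by Lemma \ref{f2}. The sum $\Psi=\e f_2+k$ satisfies the diffuse boundary condition exactly.

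\begin{corollary}\label{corr}
Assume $(H_J)$. For $j\le J$,
\begin{gather*}
\|\pt_t^j\Psi\|_2+\|\pt_t^jk\|_2\ls\e,\qquad \|\pt_t^j\Psi^\perp\|_\nu\ls\e\omega,\qquad \|\pt_t^j\Psi\|_X\ls\e^{1/2}\omega,\\
\int_0^T\|\pt_t^j(\lambda k-\pt_t\Psi)\|_2\,dt\ls\e .
\end{gather*}
\end{corollary}

\begin{proof}
Differentiate the equation for $k$ in $t$. We have $|\pt_t^l\lambda|\ls\lambda^{l+1}$, and for homogeneous boundary data $(\lambda+\T)^{-1}$ has norm at most $\lambda^{-1}$ on $L^2$. By induction and Proposition \ref{duality},
\[
\|\pt_t^ik\|_2\ls\lambda^{-1/4}\sum_{l\le i}\lambda^{i-l}|\pt_t^lr|_-,\qquad i\le J+1 .
\]
For $l\le J$ we have $|\pt_t^lr|_-\ls\e\omega$, which gives the first bound. The last bound follows from \eqref{d2} and $\int\lambda^{3/4}\omega\,dt<\infty$.

At fixed $t$, apply Proposition \ref{macro} to the steady solution $\pt_t^jk(t)$, whose source is $-\pt_t^j(\lambda k)$. This gives $\sD(\pt_t^jk)+\|\pt_t^jk\|_X\ls\e^{1/2}\omega$. The contribution of $\e f_2$ is bounded by \eqref{d1}.
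\end{proof}

\subsection{A uniform pointwise bound}

\begin{proposition}\label{local}
Let $g$ be a steady solution of \eqref{lin} with $M=\|wg\|_\infty<\infty$, and put
\[
\mathfrak d=\|g\|_2+\|h\|_2+\|\nu^{-1}S\|_X+|wr|_\infty .
\]
For every $\delta>0$ there is $C_\delta$ such that $\sM(g)\le\delta M+C_\delta\mathfrak d$ for all sufficiently small $\e$.
\end{proposition}

We work on balls $B_\rho(x_0)$ with $\e\le\rho\le\rho_0$, which are either \emph{interior} ($B_\rho(x_0)\subset D$) or \emph{boundary} balls ($x_0\in\pt D$). Put $D'=(D-x_0)/\rho$ and $G_s=D'\cap B_s(0)$. Fix $\rho_0\le1$ so small that, for boundary balls, $\pt D'\cap B_4(0)$ is a graph with small $C^2$ norm. Then the trace, Bogovskii and elliptic estimates on the sets $G_s$ used below have uniform constants. So does Ne\v cas' inequality $\|q-\bar q\|_2\ls\|\nabla q\|_{H^{-1}}$, where $\bar q$ is the mean.

A \emph{test triple} consists of $V,\Theta\in H^2\cap H^1_0(D')$ and $\varphi\in H^1(D')$, with $\nabla\cdot V=0$, all supported in a compact subset of $B_1(0)$. Set
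\[
\mathcal S(V,\Theta,\varphi)=\big(\eta\Delta V+\nabla\varphi,\ \tfrac52\kappa\Delta\Theta\big).
\]
By the rescaled form of \eqref{stokes}, the energy estimate and Poincar\'e's inequality,
\begin{equation}\label{triple}
\|(V,\Theta)\|_{H^2}+\|\varphi\|_{H^1}\ls\|\mathcal S(V,\Theta,\varphi)\|_2 .
\end{equation}

\begin{lemma}\label{vw}
Let $(b,c)\in L^2(G_1)$ be orthogonal to the range of $\mathcal S$. Then $(b,c)$ vanishes on $\pt D'\cap B_{1/4}(0)$, and $\|(b,c)\|_{C^{1/2}(G_{1/4})}\ls\|(b,c)\|_{L^2(G_1)}$.
\end{lemma}

\begin{proof}
Given $\zeta\in C_c^\infty(D')$, solve $V-\eta\Delta V-\nabla\varphi=\zeta$, $\nabla\cdot V=0$ in $D'$ with Dirichlet conditions. Normalize $\varphi$ to have mean zero on $G_1$. Then $\|V\|_{H^1}+\|\varphi\|_{L^2(G_1)}\ls\|\zeta\|_{H^{-1}}$.

Let $\chi\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$. The function $\nabla\chi\cdot V$ lies in $H^1_0(G_{3/4})$ and has mean zero. Bogovskii's operator gives $Y\in H^2_0(G_{3/4})$ with $\nabla\cdot Y=\nabla\chi\cdot V$ and $\|Y\|_{H^2}\ls\|V\|_{H^1}$. Testing with $(\chi V-Y,0,\chi\varphi)$, we get
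\[
\Big|\int\chi b\cdot\zeta\Big|\ls\|b\|_2\|\zeta\|_{H^{-1}} .
\]
Thus $\chi b\in H^1_0(D')$, with norm $O(\|b\|_2)$. So $b$ is a weak solution of the homogeneous Stokes system in $G_{1/2}$ which vanishes on the wall. The local $H^2$ estimate \cite[Chapter IV]{Galdi} and the embedding $H^2\subset C^{1/2}$ finish the proof for $b$. The proof for $c$ is the same, without $Y$ and $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
For a ball as above, define
\begin{gather*}
O(\rho)=\rho^{-3/2}\|(b,c)-m\|_{L^2(D\cap B_\rho)},\\
Z(\rho)^2=\rho^{-2}\big(\e^{-1}\|\mathbf 1_{B_\rho}g^\perp\|_\nu^2+|\mathbf 1_{B_\rho}(1-P_\gamma)g|_+^2\big).
\end{gather*}
For interior balls, $m$ is the mean of $(b,c)$, and we put $\mathfrak s=\rho^{1/2}\mathfrak d$. For boundary balls, $m=0$ and $\mathfrak s=\mathfrak d$.

In Steps 1--3 we rescale the ball to unit size and write $\tau=\e/\rho$, $O=O(\rho)$, $Z=Z(\rho)$. The equation becomes
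\[
\tau^{-1}v\cdot\nabla g+\tau^{-2}Lg=\tilde h+\tau^{-1}\tilde S,\qquad \tilde h=\rho^2h,\quad \tilde S=\rho S .
\]
By \eqref{morrey}, the $L^2$ norms of $\tilde h$, $\nu^{-1/2}\tilde S$ and $r$ in the unit ball are $O(\mathfrak s)$. That of $\nu^{1/2}g^\perp$ is at most $\tau^{1/2}Z$.

\textbf{Step 1) The pressure.} The momentum equation is $\nabla q+\nabla\cdot\langle\A,g^\perp\rangle=\tau\langle\tilde h,v\sm\rangle$. By Ne\v cas' inequality,
\begin{equation}\label{press}
\|q-\bar q\|_{L^2(G_1)}\ls\tau^{1/2}Z+\tau\mathfrak s .
\end{equation}
In Steps 2 and 3 we subtract from $g$ the constant element of $\ker L$ with $q=\bar q$ and $(b,c)=m$. This changes neither the equation, nor $g^\perp$, nor the boundary condition in the ball.

\textbf{Step 2) Local energy.} Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Testing with $\tau\chi^2g$ gives
\begin{multline}\label{cacc}
\tau^{-1}(\chi^2Lg,g)+\tfrac12|\chi(1-P_\gamma)g|_+^2\\
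=\tfrac12|\chi r|_-^2+\int\chi\nabla\chi\cdot\langle vg,g\rangle\,dx+\tau(\tilde h,\chi^2g)+(\tilde S,\chi^2g^\perp).
\end{multline}
We have $\langle v\PP g,\PP g\rangle=2qb$, and we bound this term by \eqref{press}. The mixed term in the flux is $O(\|\PP g\|_2\|g^\perp\|_2)$. Splitting at $|v|=\tau^{-1/2}$, we find
\[
\int_{G_1}\int|v||g^\perp|^2\,dv\,dx\ls\tau^{1/2}Z^2+e^{-\beta/\tau}M^2 .
\]
Altogether,
\begin{equation}\label{Zit}
Z(\rho/2)\ls\tau^{1/4}(O+Z)+\mathfrak s+e^{-\beta/(2\tau)}M .
\end{equation}

\textbf{Step 3) Comparison with the fluid equations.} For a test triple, take $\psi_1$ as in Proposition \ref{duality}, and
\[
\psi_2=\hat\A:\nabla V+\hat\B\cdot\nabla\Theta+\varphi\sm .
\]
Then \eqref{adj} holds with $\tau$ in place of $\e$, and $\psi_2$ has zero flux. Testing the equation with $\psi_1+\tau\psi_2$, we obtain
\[
(g,v\cdot\nabla\psi_2)=\int_{\pt D'}\int g\psi_2\,(n\cdot v)\,dv\,dS-(\tilde h,\psi_1+\tau\psi_2)-(\tilde S,\psi_2).
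\]
Also $(\PP g,v\cdot\nabla\psi_2)=\int(b,c)\cdot\mathcal S(V,\Theta,\varphi)$. By \eqref{bdry} and \eqref{triple},
\[
\Big|\int(b,c)\cdot\mathcal S(V,\Theta,\varphi)\Big|\ls(Z+\mathfrak s)\|\mathcal S(V,\Theta,\varphi)\|_2 .
\]
Thus the projection of $(b,c)$ on the closed range of $\mathcal S$ has norm $O(Z+\mathfrak s)$. The orthogonal part has norm at most $O(\rho)$, and Lemma \ref{vw} applies to it. For $0<\vartheta\le1/4$ it follows that
\begin{equation}\label{Oit}
O(\vartheta\rho)\le C_1\vartheta^{1/2}O(\rho)+C_1\vartheta^{-3/2}\big(Z(\rho)+\mathfrak s\big).
\end{equation}

\textbf{Step 4) Iteration.} Fix $\vartheta$ with $C_1\vartheta^{1/2}\le1/4$, and put $Y=O+4C_1\vartheta^{-3/2}Z$. Note that $Z(\vartheta\rho)\le\vartheta^{-1}Z(\rho/2)$. By \eqref{Zit} and \eqref{Oit}, there is $N_0$ such that
\begin{equation}\label{Yit}
Y(\vartheta\rho)\le\tfrac12Y(\rho)+C\mathfrak s+Ce^{-\beta\rho/(2\e)}M\qquad\text{for }\rho\ge N_0\e .
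\end{equation}
Let $N\ge N_0$, let $\e\le\rho_0/(4N)$, and put
\[
\mathfrak d'=\mathfrak d+(\mathfrak dM)^{1/2}+e^{-\beta N/2}M .
\]
The constants below do not depend on $N$.

To start the iteration, use \eqref{cacc} in the original variables, with a fixed cutoff and with nothing subtracted from $g$. Its flux term is $O(\|g\|_2M)$. Hence $Y\ls\mathfrak d'$ on balls of radius comparable to $\rho_0$.

On boundary balls, \eqref{Yit} then gives $Y(\rho)\ls\mathfrak d'$ for $N\e\le\rho\le\rho_0$. By \eqref{press}, the means of $q$ at the successive radii $\rho_j=\vartheta^j\rho_0$ differ by $O((\e/\rho_j)^{1/2}\mathfrak d')$. These differences are summable. Therefore
\begin{equation}\label{rms}
Y(\rho)+\rho^{-3/2}\|\mathbf 1_{B_\rho}g\|_2\ls\mathfrak d'
\end{equation}
on every boundary ball with $N\e\le\rho\le\rho_0$.

Now let $x\in D$ have distance $d$ from the wall. If $d\le N\e$, then $B_\e(x)$ lies in a boundary ball of radius $2N\e$. Otherwise let $\rho'=\min(d,\rho_0/2)$. The interior ball $B_{\rho'}(x)$ satisfies \eqref{rms}, because it either lies in a boundary ball of twice its radius or has radius $\rho_0/2$.

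For interior balls $\mathfrak s=\rho^{1/2}\mathfrak d$, so the source terms in \eqref{Yit} are summable. Summing over the radii $\vartheta^j\rho'\ge N\e$, we get $\sum_jY(\vartheta^j\rho')\ls\mathfrak d'$. With \eqref{press}, this bounds the sum of the increments of the means of $b$, $c$ and $q$. So \eqref{rms} holds on a ball centered at $x$ whose radius lies between $N\e$ and $N\e/\vartheta$.

In both cases we conclude that $\sM(g)\le CN^{3/2}\mathfrak d'$. Choose $N$ with $CN^{3/2}e^{-\beta N/2}\le\delta/2$, and apply Young's inequality to $(\mathfrak dM)^{1/2}$.
\end{proof}

\begin{corollary}\label{max}
Let $\phi$ be of finite type with zero flux, and put
\[
[\![\phi]\!]=\|\phi\|_{H^1}+\|\phi\|_{W^{1,6}}+\|w\PP(v\cdot\nabla\phi)\|_\infty .
\]
Suppose that $g\in L^2$, that $wg$ is bounded, and that
\[
\T g=\PP(v\cdot\nabla\phi)+\e^{-1}L\phi+h+\e^{-1}S,\qquad g|_{\gamma_-}=P_\gamma g+r,
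\]
where $\PP S=0$ and $r$ has zero flux. Then
\[
\|wg\|_\infty\ls\e[\![\phi]\!]+\|g\|_2+\|h\|_2+\e^2\|wh\|_\infty+\|\nu^{-1}S\|_X+\e\|\nu^{-1}wS\|_\infty+|wr|_\infty .
\]
\end{corollary}

\begin{proof}
The function $g-\e\phi$ is a steady solution of \eqref{lin} with the data $h$, $S-\e(v\cdot\nabla\phi)^\perp$ and $r+\e(P_\gamma\phi-\phi)$. Since $W^{1,6}\subset L^\infty$, Proposition \ref{local} bounds $\sM(g)$ by $\delta\|wg\|_\infty$ plus $C_\delta$ times the right-hand side. Apply Proposition \ref{Linf} to $g$ itself, and take $\delta$ small.
\end{proof}

\section{Nonlinear estimate}\label{nonlin}
We now estimate $g=R-\Psi$. By \eqref{Req}, it solves \eqref{lin} with $r=0$ and
\[
h=\lambda k-\pt_t\Psi,\qquad S=2\Gamma(f_1,R)+\Gamma(R,R)-\e(v\cdot\nabla f_2)^\perp .
\]
Define
\[
E_J(t)=\sup_{s\le t}\sum_{j\le J}\|\pt_t^jR(s)\|_2,\qquad
\sN=\|R\|_2^{2/3}\|wR\|_\infty^{1/3}+\e\|wR\|_\infty .
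\]

\begin{proposition}\label{NL}
Assume $(H_J)$. There is $\delta_1>0$ with the following property. Let $f$ be a solution on $[0,t]$ with $\sN\le\delta_1$. If $J=1$, suppose also that $\pt_tf$ solves the differentiated problem in the class of Proposition \ref{en}. Then
\[
E_J(t)^2+\int_0^t\big(\sD(g)^2+\|g\|_X^2\big)\,ds\ls\e^2+E_J(0)^2+\int_0^t\omega^2\big(E_J^2+\e\sN^2\big)\,ds .
\]
\end{proposition}

\begin{proof}
H\"older's inequality in $v$ gives $|R|_\nu^3\ls\langle R,R\rangle\sup_v|wR|$. Hence
\begin{equation}\label{interp}
\big\||R|_\nu\big\|_3\ls\|R\|_2^{2/3}\|wR\|_\infty^{1/3},\qquad
\|R\|_X\le\big\||R|_\nu\big\|_6\ls\|R\|_2^{1/3}\|wR\|_\infty^{2/3}.
\end{equation}
Split a function $y$ as in the definition of $X$, and apply \eqref{Gam} to each piece. This gives
\begin{equation}\label{bil}
\|\nu^{-1/2}\Gamma(R,y)\|_2\ls\sN\|y\|_X,\qquad
\|\nu^{-1}\Gamma(y_1,y)\|_X\ls\|wy_1\|_\infty\|y\|_X .
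\end{equation}
Put $\mathscr Y=\sum_{j\le J}(\sD(\pt_t^jg)+\|\pt_t^jg\|_X)$. By Corollary \ref{corr}, for $j\le J$,
\[
\|\pt_t^jR\|_\nu\ls E_J+\e+\e\mathscr Y,\qquad \|\pt_t^jR\|_X\ls\e^{1/2}\omega+\mathscr Y .
\]
The quadratic term in $\pt_t^jS$ is a multiple of $\Gamma(R,\pt_t^jR)$. So \eqref{d1} and \eqref{bil} imply
\[
\|\nu^{-1/2}\pt_t^jS\|_2\ls\omega\big(\e+E_J+\e^{1/2}\sN\big)+(\e+\sN)\mathscr Y .
\]
Apply Proposition \ref{macro} to $\pt_t^jg$ for $j\le J$, and absorb the last term. By Corollary \ref{corr}, we have $\|\pt_t^j(R-g)\|_2\ls\e$ and $\int\|\pt_t^jh\|_2\|\pt_t^jg\|_2\,ds\ls\e(E_J+\e)$. Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{loc}
Decrease $\delta_1$ if necessary.
\begin{enumerate}
\item[(i)] If $f_0\in L^2$ and $\e\|wf_0\|_\infty\le\delta_1$, then \eqref{BE} has a solution on $[0,\tau_0\e^2]$ with $\|wf\|_\infty\le C\|wf_0\|_\infty$. Here $\tau_0>0$ and $C$ are fixed. Solutions with $\e\|wf\|_\infty\le C\delta_1$ are unique.
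\item[(ii)] If a solution satisfies $\e\|wf\|_\infty\le\delta_1$ and $F_0\ge0$, then $F\ge0$. The same conclusion holds for solutions of
\[
\Lambda F+\e^{-1}v\cdot\nabla F-\e^{-2}Q(F,F)=G\ge0,\qquad\Lambda>0,
\]
with diffuse reflection and $\e\|wf\|_\infty\le\delta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On a time interval of length $\tau_0\e^2$, the last term of \eqref{inf} is $O(\tau_0^{1/2}\sup\|wg\|_\infty)$. By \eqref{Gam}, the Picard iteration is a contraction in the weighted supremum norm. By \eqref{enid}, it stays bounded in $L^2$.

(ii) Since $|F-\mu|\le\delta_1\sm/w$, we have $F>0$ for $|v|\le N$, where $N\to\infty$ as $\delta_1\to0$. The outgoing mass flux of $F$ is positive, so $F\ge0$ on $\gamma_-$. The collision frequency of $F$ is at least $\nu/2$. Let $m=\sup wF_-/\sm$. For $|v|\ge N$, the bounds on $K^+$ and on the gain part of $\Gamma$ give
\[
w\mu^{-1/2}Q^+(F,F)\ge-w\mu^{-1/2}\big[Q^+(F_-,F_+)+Q^+(F_+,F_-)\big]\ge-C(N^{-1}+\delta_1)\nu m .
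\]
Integrating along characteristics, we get $m\le C(N^{-1}+\delta_1)m$. Hence $m=0$.
\end{proof}

\section{Results}\label{results}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1) Existence and the $L^2$ rate.} Put $\sN'=\e^{-1/2}\|R\|_2+2\e\|wR\|_\infty$, so that $\sN\le\sN'$. Consider a time interval starting at $0$ on which $\sN'\le\delta_1$. Apply Proposition \ref{Linf} to $f$, and absorb the quadratic term by \eqref{Gam}. We obtain
\begin{equation}\label{finf}
\|wf(t)\|_\infty\ls e^{-\sigma t/\e^2}\|wf_0\|_\infty+\Big(\e^{-2}\int_0^te^{-2\sigma(t-s)/\e^2}\sM(f(s))^2\,ds\Big)^{1/2}.
\end{equation}
Since $\sM(f)\ls1+\e^{-3/2}\|R\|_2$, it follows that
\begin{equation}\label{Nb}
\sN'(t)\ls\e^{-1/2}E_0(t)+\e+e^{-\sigma t/\e^2}\e\|wR_0\|_\infty .
\end{equation}
Thus $\int_0^t\omega^2\e\sN^2\,ds\ls\e^3+\int_0^t\omega^2E_0^2\,ds$. Since $\omega\in L^2(0,T)$, Proposition \ref{NL} and Gronwall's lemma give
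\begin{equation}\label{L2}
E_0(t)^2+\int_0^t\big(\sD(g)^2+\|g\|_X^2\big)\,ds\ls\mathfrak e_0^2,\qquad \mathfrak e_0:=\e+\|R_0\|_2 .
\end{equation}
By \eqref{small} and \eqref{Nb}, $\sN'\ls\delta+\e^{1/2}$. For small $\delta$ and $\e_0$, this improves the assumed bound by any prescribed factor. Lemma \ref{loc}(i) and continuity in $L^2$ then extend the solution, with these estimates, to $[0,T)$. Lemma \ref{loc} also gives uniqueness and positivity.

\textbf{Step 2) The averaged $L^\infty$ rate.} Corollary \ref{max}, with $\phi=0$ and $h=-\lambda k$, gives $\|wk\|_\infty\ls\e(1+\|f_2\|_{W^{1,6}})$. By \eqref{interp}, the same bound holds for $\|k\|_X$. Together with \eqref{L2} and Proposition \ref{decay}, this shows that
\[
\int_I\|R\|_X^2\,dt\ls\mathfrak e_0^2
\]
for every interval $I=[t_1,t_2]\subset[0,T)$ of length at most $1$. Now use $\sM(f)\ls1+\e^{-1/2}\|R\|_X$ in \eqref{finf}. Since $\mathfrak e_0^2\ls\e$ and $\|wf_0\|_\infty\ls\e^{-1}$, we get $\int_I\|wf\|_\infty^2\,dt\ls1$.

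Integrate \eqref{Req} over $I$. The function $\int_IR\,dt$ satisfies the hypotheses of Corollary \ref{max} with $r=0$ and
\[
\phi=\int_If_2\,dt,\qquad h=R(t_1)-R(t_2),\qquad S=\int_I\Gamma(f+f_1,R)\,dt .
\]
Here $\PP(v\cdot\nabla\phi)=f_1(t_1)-f_1(t_2)$, so $[\![\phi]\!]\ls1$. Next, $\|h\|_2\ls\mathfrak e_0$ and $\e^2\|wh\|_\infty\ls\e$. Finally, \eqref{bil}, \eqref{Gam} and the Cauchy--Schwarz inequality in $t$ give $\|\nu^{-1}S\|_X\ls\mathfrak e_0$ and $\e\|\nu^{-1}wS\|_\infty\ls\e$. This proves \eqref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1) The time derivative.} Fix $\e$. The function $f-f_0$ solves the linear problem with zero initial value and source $\dot f_0+\e^{-1}\Gamma(f+f_0,f-f_0)$. Hence it is $O_\e(t)$ in $L^2$ and in the weighted supremum norm. The same linear estimates, applied to $f(\cdot+s)-f$, show that $f$ is locally Lipschitz in $t$ in both norms while $\e\|wf\|_\infty$ is small. Passing to the limit in the difference quotients, we find
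\[
(\pt_t+\T)\pt_tf=2\e^{-1}\Gamma(f,\pt_tf),\qquad \pt_tf|_{\gamma_-}=P_\gamma\pt_tf,\qquad \pt_tf(0)=\dot f_0 .
\]

\textbf{Step 2) The estimate.} Consider a time interval starting at $0$ on which $\|wR\|_\infty\le2$ and $\|R\|_2\le\delta_2$. Choose $\delta_2$ so small that $\sN\le\delta_1$ there. Proposition \ref{Linf}, applied to $\pt_tf$, gives
\[
\e^2\|w\pt_tR\|_\infty\ls\mathfrak e+\e^2+\e^{1/2}E_1 .
\]
At each time, apply Corollary \ref{max} to \eqref{Req} with $\phi=f_2$, $h=-\pt_tR$ and $S=\Gamma(2f_1+R,R)$. Under $(H_1)$ we have $[\![f_2]\!]\ls1$. By \eqref{interp} and \eqref{bil},
\[
\|wR\|_\infty\ls\e+\mathfrak e+E_1+\|R\|_2^{1/3}\|wR\|_\infty^{2/3}.
\]
Young's inequality yields $\|wR\|_\infty+\sN\ls\e+\mathfrak e+E_1$. Proposition \ref{NL} with $J=1$ and Gronwall's lemma then give $E_1\ls\e+\mathfrak e$. For small $\delta$ and $\e_0$, the assumed bounds are strictly improved. Lemma \ref{loc} and continuity in $t$ yield the solution on $[0,T)$ and \eqref{main2}.

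\textbf{Step 3) Existence of the data.} In this step all fluid quantities are evaluated at $t=0$. For a large constant $\Lambda$, put
\[
m=\mathbf 1_{|v|\le\e^{-1/4}}\big(f_1-\Lambda^{-1}\pt_tf_1\big),\qquad y=\Lambda f_1-\pt_tf_1-\Lambda m .
\]
For small $\e$ we have $\mu+\e\sm\,m\ge0$ and $\|y\|_2+\|wy\|_\infty\le\e$. We solve
\begin{equation}\label{prep}
(\Lambda+\T)f_0=\Lambda m+\e^{-1}\Gamma(f_0,f_0),\qquad f_0|_{\gamma_-}=P_\gamma f_0 .
\end{equation}
Let $\mathcal B=\{R:\|R\|_\nu\le C_2\e,\ \|wR\|_\infty\le1\}$, which is complete for $\|\cdot\|_\nu$. For $R\in\mathcal B$, let $\tilde R$ solve
\[
(\Lambda+\T)\tilde R=\PP(v\cdot\nabla f_2)+\e^{-1}Lf_2-y+\e^{-1}\Gamma(2f_1+R,R)
\]
with diffuse reflection. Then
\[
(\Lambda+\T)(\tilde R-\Psi)=k-\Lambda\Psi-y+\e^{-1}\big[\Gamma(2f_1+R,R)-\e(v\cdot\nabla f_2)^\perp\big].
\]
For $R,R'\in\mathcal B$, the energy identity gives
\[
\|\tilde R\|_\nu\le C(\Lambda^{-1/2}+\e)\|R\|_\nu+C_\Lambda\e,\qquad
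\|\tilde R-\tilde R'\|_\nu\le C(\Lambda^{-1/2}+\e)\|R-R'\|_\nu,
\]
where $C$ is independent of $\Lambda$ and $C_2$. Fix $\Lambda$ with $C\Lambda^{-1/2}\le1/4$, and let $C_2=2C_\Lambda$. Corollary \ref{max}, with $h=-\Lambda\tilde R-y$, and \eqref{interp} give $\|w\tilde R\|_\infty\ls\e^{1/3}$. For small $\e$, the map $R\mapsto\tilde R$ is therefore a contraction of $\mathcal B$.

Its fixed point $R_0$ gives a solution $f_0=f_1+R_0$ of \eqref{prep}. Lemma \ref{loc}(ii) shows that $F_0\ge0$. Finally, $\dot R_0=\Lambda R_0+y$, so $\mathfrak e\ls\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Suppose that one of the two terms is $o(\e)$ along a sequence. Then $\e^{-1}R\to0$ when tested against functions of finite type with coefficients in $C_c^\infty((0,T)\times D)$. The same holds for any other velocity profile with Gaussian decay. For the averaged term, this follows by an integration by parts in $t$.

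By \eqref{L2} and Corollary \ref{corr}, $\|R\|_\nu\to0$ in $L^2_{loc}$ in time. Multiply \eqref{Req} by $\e$ and pass to the limit. We get $Lf_2=0$, so $f_2^\perp=0$. The second identity of Lemma \ref{f2} then says that $\pt_t\theta=0$ and that $\pt_tu$ is a gradient. Hence $\pt_tU=0$, and the energy identity for \eqref{NSF} gives $U=0$.

(ii) Choose the origin so that $B_{10}(0)\subset D$. Let $\Pi_0\in C_c^\infty(1,2)$ with $0\le\Pi_0\le c_1$. Let $\Phi=(W\cdot v+\Pi\frac{|v|^2}3)\sm$ solve
\[
\pt_\tau\Pi+\nabla\cdot W=0,\qquad \pt_\tau W+\tfrac53\nabla\Pi=0,\qquad (W,\Pi)|_{\tau=0}=(0,\Pi_0(|x|)).
\]
For $\tau\le2$ the wave does not reach the wall. Put $\Phi_0=\Phi(0)\ge0$. A fixed small $c_1$ ensures that $\|\Phi_0\|_2+\|w\Phi_0\|_\infty\le1$. The formula for radial waves gives
\[
\Pi(\tau,0)=\frac{d}{ds}\big(s\Pi_0(s)\big)\Big|_{s=\sqrt{5/3}\,\tau}.
\]
We can therefore choose $\Pi_0$ so that $\|w\Phi(\tau_1)\|_\infty\ge A$ for some $\tau_1\le2$.

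Let $f$ be the solution with $f_0=\e\Phi_0$. Since $U=0$, we have $f=R=g$. By \eqref{Nb} and \eqref{L2}, $\sN\ls\e^{1/2}$ and $\int\|f\|_X^2\,dt\ls\e^2$. For $t\le2\e$, the difference $f-\e\Phi(t/\e)$ solves \eqref{lin} with zero initial value, $h=0$, $r=0$ and
\[
S=\Gamma(f,f)-\e(v\cdot\nabla\Phi)^\perp .
\]
By \eqref{bil}, $\int_0^{2\e}\|\nu^{-1/2}S\|_2^2\,dt\le C_\Phi\e^3$. Hence \eqref{enid} shows that $\e^{-1}f(\e\tau_1)\to\Phi(\tau_1)$ in $L^2$. The weighted supremum norm is lower semicontinuous under this convergence, which proves (ii).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} Avellaneda, M., Lin, F.-H.: Compactness methods in the theory of homogenization. Comm. Pure Appl. Math. 40 (1987)
\bibitem{BGL} Bardos, C., Golse, F., Levermore, D.: Fluid dynamic limits of kinetic equations I. J. Stat. Phys. 63 (1991)
\bibitem{BU} Bardos, C., Ukai, S.: The classical incompressible Navier--Stokes limit of the Boltzmann equation. Math. Models Methods Appl. Sci. 1 (1991)
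\bibitem{BCMT} Bernou, A., Carrapatoso, K., Mischler, S., Tristani, I.: Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition. Ann. Inst. H. Poincar\'e C 40 (2023)
\bibitem{DEL} De Masi, A., Esposito, R., Lebowitz, J.L.: Incompressible Navier--Stokes and Euler limits of the Boltzmann equation. Comm. Pure Appl. Math. 42 (1989)
\bibitem{DMS} Dolbeault, J., Mouhot, C., Schmeiser, C.: Hypocoercivity for linear kinetic equations conserving mass. Trans. Amer. Math. Soc. 367 (2015)
\bibitem{DNZ} Dong, H., Ni, J., Zhang, Z.: Macroscopic Lorentz estimates with application to the Navier--Stokes limit of 3D exterior kinetic gas flows. arXiv:2612.44791
\bibitem{EGKM13} Esposito, R., Guo, Y., Kim, C., Marra, R.: Non-isothermal boundary in the Boltzmann theory and Fourier law. Comm. Math. Phys. 323 (2013)
\bibitem{EGKM18} Esposito, R., Guo, Y., Kim, C., Marra, R.: Stationary solutions to the Boltzmann equation in the hydrodynamic limit. Ann. PDE 4 (2018)
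\bibitem{EGM} Esposito, R., Guo, Y., Marra, R.: Hydrodynamic limit of a kinetic gas flow past an obstacle. Comm. Math. Phys. 364 (2018)
\bibitem{Galdi} Galdi, G.P.: An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems. Springer (2011)
\bibitem{GT} Gallagher, I., Tristani, I.: On the convergence of smooth solutions from Boltzmann to Navier--Stokes. Ann. H. Lebesgue 3 (2020)
\bibitem{Glassey} Glassey, R.: The Cauchy Problem in Kinetic Theory. SIAM (1996)
\bibitem{GSR} Golse, F., Saint-Raymond, L.: The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels. Invent. Math. 155 (2004)
\bibitem{Guo06} Guo, Y.: Boltzmann diffusive limit beyond the Navier--Stokes approximation. Comm. Pure Appl. Math. 59 (2006)
\bibitem{Guo10} Guo, Y.: Decay and continuity of the Boltzmann equation in bounded domains. Arch. Ration. Mech. Anal. 197 (2010)
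\bibitem{GJ} Guo, Y., Jung, J.: Diffusive expansion of the Boltzmann equation for the flow past an obstacle. arXiv:2410.22503
\bibitem{GJZ} Guo, Y., Jung, J., Zhou, F.: Strong diffusive limit of the Boltzmann equation with Maxwell boundary condition. arXiv:1809.06763
\bibitem{Hey} Heywood, J.G.: The Navier--Stokes equations: on the existence, regularity and decay of solutions. Indiana Univ. Math. J. 29 (1980)
\bibitem{Jung} Jung, J.: Global diffusive expansion of Boltzmann equation in exterior domain. arXiv:2308.03984
\bibitem{OW} Ouyang, Z., Wu, L.: Diffusive limit of the Boltzmann equation in bounded domains. arXiv:2304.01129
\bibitem{Shen} Shen, Z.: Boundary estimates in elliptic homogenization. Anal. PDE 10 (2017)
\bibitem{Sus} Suslina, T.A.: Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates. Mathematika 59 (2013)
\bibitem{UA} Ukai, S., Asano, K.: Steady solutions of the Boltzmann equation for a gas flow past an obstacle I. Arch. Ration. Mech. Anal. 84 (1983)
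\bibitem{Wheeler} Wheeler, M.F.: A priori $L_2$ error estimates for Galerkin approximations to parabolic partial differential equations. SIAM J. Numer. Anal. 10 (1973)
\bibitem{WO} Wu, L., Ouyang, Z.: Asymptotic analysis of Boltzmann equation in bounded domains. arXiv:2008.10507
\end{thebibliography}

\end{document}
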